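\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\P{\mathcal P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hull}{\operatorname{Hull}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\CAT}{\mathrm{CAT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Sharp thresholds for Dehn filling]{Sharp thresholds for Dehn filling in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three sharp forms of the Dehn filling theorem for relatively hyperbolic groups. First, we give a criterion which does not involve the constant of hyperbolicity, and whose threshold $8$ is optimal. Second, we extend the group-theoretic part of the Agol--Lackenby $6$ Theorem to arbitrary fillings of cusp uniform actions on $\CAT(-1)$ spaces. Third, we lower the Groves--Manning bound on the length of filling kernels from $24\cdot 2^{3000\delta}$ to $12\cdot 2^{\delta}$. We allow torsion, and in that generality the last bound is optimal up to a constant factor.
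\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group $G$ which is hyperbolic relative to subgroups $\P=\{P_1,\ldots,P_n\}$ resembles the fundamental group of a cusped hyperbolic manifold, with the $P_i$ as cusp groups. To \emph{fill} $G$ is to choose normal subgroups $K_i\unlhd P_i$ and pass to $G/K$, where $K$ is the normal closure of $K_1\cup\cdots\cup K_n$. We call the filling \emph{non-exceptional} if
\begin{enumerate}
\item each natural map $P_i/K_i\to G/K$ is injective; and
\item $G/K$ is hyperbolic relative to the images of these maps.
\end{enumerate}
Groves and Manning \cite[Theorem 7.2]{GM} (for torsion-free groups) and Osin \cite{Os2} proved that a filling is non-exceptional once the $K_i$ contain no short nontrivial elements.

For hyperbolic $3$-manifolds the right meaning of ``short'' is known. Agol \cite{Ag} and Lackenby \cite{La} improved the Gromov--Thurston $2\pi$ Theorem by showing that slopes of length more than $6$ suffice, and $6$ is best possible. The bounds for groups have been much coarser, and it is remarked in \cite{GM} that such precision is not to be expected in the setting of Gromov hyperbolic spaces. In this paper we obtain sharp thresholds in that setting. There are three main results, and all of them allow torsion.

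\subsection{A criterion for all relatively hyperbolic groups}
We call the left cosets of the $P_i$ \emph{cusps}, and for a cusp $v=gP_i$ we put $K_v=gK_ig^{-1}$. For distinct cusps $a,b$, let $\ell(a,b)$ be the distance between their horoballs in the cusped space of \cite{GM}. More generally, $\ell$ may be any \emph{gauge} (Definition \ref{d:gauge}). Two cusps $b,c$ different from $v$ are \emph{one step apart at $v$} if
\[ \ell(b,c)\le \ell(b,v)+\ell(v,c). \]
In other words, free passage through the horoball $v$ does not shorten the trip from $b$ to $c$.

\begin{theorem}\label{t:eight}
Let $G$ be hyperbolic relative to $\P$, and let $\ell$ be a gauge. Suppose that for all cusps $w\ne v$ and all $k\in K_v\smallsetminus\{1\}$, it takes more than $8$ steps at $v$ to get from $w$ to $kw$. Then the filling is non-exceptional.

The statement is false with $7$ in place of $8$.
\end{theorem}

The constant of hyperbolicity does not appear in the hypothesis, which is a condition of the same kind as the $C(7)$ condition of small cancellation theory.

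\subsection{A $6$ Theorem}
Under a curvature bound the threshold drops to $6$, and steps can be replaced by length. Cusp uniform actions are recalled in Section \ref{s:cat}.

\begin{theorem}\label{t:six}
Let $G$ be hyperbolic relative to $\P$, with a cusp uniform action on a proper $\CAT(-1)$ space. Suppose there is $L>6$ so that, for every cusp $v$ and every $k\in K_v\smallsetminus\{1\}$, every path in the horosphere about $v$ from a point $x$ to $kx$ has length at least $L$. Then the filling is non-exceptional.

If $L=6$, then the groups $P_i/K_i$ still inject, but relative hyperbolicity can fail.
\end{theorem}

The following special case includes real, complex and quaternionic hyperbolic manifolds of all dimensions.

\begin{corollary}\label{c:manifold}
Let $M$ be a complete Riemannian manifold of finite volume, with sectional curvatures in $[-a^2,-1]$. Let $C_1,\ldots,C_n$ be disjoint horoball neighborhoods of its cusps, and let $K_i\unlhd\pi_1(C_i)$. If every loop in $\partial C_i$ representing a nontrivial element of $K_i$ is longer than $6$, then the filling of $\pi_1(M)$ is non-exceptional.
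\end{corollary}

\subsection{The constant of Groves and Manning}
Let $S$ be a finite generating set for $G$ with $P_i=\langle S\cap P_i\rangle$ for each $i$. Write $|K_i|_{P_i}$ for the least length of a nontrivial element of $K_i$ in the generators $S\cap P_i$. Suppose that geodesic triangles in the associated cusped space are $\delta$-thin, where $\delta$ is a positive integer. The proof in \cite[Section 11]{GM} requires $|K_i|_{P_i}>24\cdot2^{3000\delta}$.

\begin{theorem}\label{t:delta}
If $|K_i|_{P_i}>12\cdot 2^\delta$ for each $i$, then the filling is non-exceptional.

For each $\delta\ge12$ there is an example with $n=1$ and $|K_1|_{P_1}=2^{\delta-10}$ in which $P_1/K_1$ does not inject.
\end{theorem}

We add some remarks on earlier work, on the proofs, and on what is not proved.

\begin{remark}
In real hyperbolic dimension above $3$, the closest precedents of Corollary \ref{c:manifold} are the $2\pi$ theorems of Schroeder \cite{Sc}, Mosher--Sageev \cite{MS} and Fujiwara--Manning \cite{FM}. These fill toral cusps along totally geodesic subtori. They also produce nonpositively curved metrics, which we do not. For the obstacles to such constructions in the other rank one geometries, see \cite{HS}. The rotating families of Dahmani--Guirardel--Osin \cite{DGO} and the spinning families of \cite{CMM,CM} apply beyond relatively hyperbolic groups and describe the kernel $K$, but they require large constants.
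\end{remark}

\begin{remark}
Turning equations into punctured surfaces, removing reducing arcs, and comparing cusp lengths with Euler characteristic is the method of \cite{Ag,La} and \cite[Section 9]{GM}. Cutting a diagram along a short system of paths comes from \cite{Os2}. Our angles satisfy a form of the Behrstock inequality of \cite{BBF}.

The new ingredient is a convex hull operation on cusps (Section \ref{s:hulls}), which takes over the role of pleated surfaces in \cite{Ag,La} and of preferred paths in \cite{GM}. It yields triangulations in which every angle is at most $2$. The flips which produce them are modelled on Delaunay flips for decorated surfaces (cf.\ \cite{Pe}), and they terminate because of the anti-exchange property familiar from convex geometries \cite{EJ}.
\end{remark}

\begin{remark}
The constants $8$ and $6$ are sharp already for torsion-free groups. The examples for Theorem \ref{t:delta} have finite peripheral subgroups, and we do not determine the best exponent for torsion-free groups. We also make no claim that $G/K$ is non-elementary, and we do not generalize the irreducibility statement of \cite{Ag,La}.
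\end{remark}

\section{Preliminaries}

\subsection{Relatively hyperbolic groups}
We use the definition of \cite{Os1}. It agrees with the other usual definitions for finitely generated groups (see \cite[Section 2 and Theorem 3.25]{GM}), and for countable groups with infinite peripheral subgroups \cite{Hr}.

\begin{definition}
A \emph{finite relative presentation} of $G$ expresses $G$ as the quotient of $F=F(\mc A)*P_1*\cdots*P_n$ by the normal closure of $\mc R$, where $\mc A$ and $\mc R$ are finite. The group $G$ is \emph{hyperbolic relative to $\P$} if, for some such presentation and some $A$, every word of length $N$ in $\mc A^{\pm1}\sqcup P_1\sqcup\cdots\sqcup P_n$ which is trivial in $G$ is a product in $F$ of at most $AN$ conjugates of elements of $\mc R^{\pm1}$.
\end{definition}

Let $V=\bigsqcup_i G/P_i$ be the set of cusps, and let $G_v$ be the stabilizer of $v\in V$. The \emph{coned-off Cayley graph} $\hat\Gamma$ has vertex set $G\sqcup V$. It has an edge from $g$ to $gs$ for each $s\in\mc A$, and an edge from $g$ to $gP_i$ for each $i$. We write $\hat d$ for its metric.

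Paths in $\hat\Gamma$ starting at $1$ and ending in $G$ spell words, and they are homotopic rel endpoints exactly when the words are equal in $F$. The translates of the loops spelled by $\mc R$ are the \emph{relator loops}. The \emph{area} of a closed edge path is the least number of conjugates of relator loops and their inverses whose product represents it in $\pi_1(\hat\Gamma)$. Area is subadditive and depends only on the free homotopy class in the graph. Relative hyperbolicity says precisely that area is bounded by a constant multiple of length.

\subsection{Fillings}\label{ss:fillings}
The groups $K_v\unlhd G_v$ generate $K$, and $K_{gv}=gK_vg^{-1}$. Injectivity of the maps $P_i/K_i\to G/K$ means that $K\cap G_v=K_v$ for every $v$.

Suppose that this holds. Then $\mc A$ and the image of $\mc R$ give a finite presentation of $G/K$ relative to the $P_i/K_i$. Its coned-off Cayley graph is $\bar\Gamma=K\backslash\hat\Gamma$, and the projection $\hat\Gamma\to\bar\Gamma$ does not increase area.

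From now on $G$ is hyperbolic relative to $\P$. We assume that there are at least two cusps, since otherwise $G=P_1$ and there is nothing to prove.

\part{Gauges, hulls and taut triangulations}

\section{Gauges and angles}\label{s:gauges}

\begin{definition}\label{d:gauge}
A \emph{gauge} is a symmetric $G$-invariant function $\ell$, from pairs of distinct cusps to $[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(G1)] There is $\kappa>0$ so that for distinct cusps $a,b,c,d$,
\[ \ell(a,d)+\ell(b,c)\le\max\{\ell(a,b)+\ell(c,d),\ \ell(a,c)+\ell(b,d)\}+2\kappa. \]
\item[(G2)] Given $b\ne c$ and $R$, only finitely many $a$ have $\ell(a,b),\ell(a,c)\le R$.
\item[(G3)] There is $C_0$ so that $\hat d(a,b)\le C_0(\ell(a,b)+1)$ for all $a\neq b$.
\end{enumerate}
\end{definition}

A nonnegative, symmetric, invariant function at bounded distance from a gauge is again a gauge. The next lemma will be used to check that distances between horoballs are gauges.

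\begin{lemma}\label{l:criterion}
Let $X$ be a Gromov hyperbolic space with base point $o$, and let $r_v$ be a geodesic ray in $X$ for each cusp $v$. Put $\beta(v)=\lim_{t\to\infty}(d(o,r_v(t))-t)$. Suppose that each set $\{v\mid\beta(v)\le R\}$ is finite, and that for $a\ne b$ and all sufficiently large $t$,
\[ |d(r_a(t),r_b(t))-2t-\ell(a,b)|\le 2. \]
Then $\ell$ satisfies \textup{(G1)} and \textup{(G2)}.
\end{lemma}
\begin{proof}
The four point condition in $X$, applied to $r_a(t),r_b(t),r_c(t),r_d(t)$ for large $t$, gives (G1). Applied with $o$ in place of $r_d(t)$, it gives
\[ \beta(a)+\ell(b,c)\le\max\{\ell(a,b)+\beta(c),\ \ell(a,c)+\beta(b)\}+\text{const}. \]
This bounds $\beta(a)$ for the cusps $a$ in (G2).
\end{proof}

Fix a gauge $\ell$. For distinct cusps $a,b,c$ put
\[ (b|c)_a=\tfrac12\big(\ell(a,b)+\ell(a,c)-\ell(b,c)\big), \]
and put $(b|b)_a=\infty$. Property (G1) says that $(b|c)_a\ge\min\{(b|d)_a,(d|c)_a\}-\kappa$. By repeated halving, any cusps $b_0,\ldots,b_r$ different from $a$ satisfy
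\begin{equation}\label{e:chain}
(b_0|b_r)_a\ge\min_j\,(b_{j-1}|b_j)_a-\kappa\lceil\log_2r\rceil .
\end{equation}

\begin{definition}\label{d:angles}
A \emph{system of angles} is a $G$-invariant family of pseudometrics $\theta_a$ on the sets $V\smallsetminus\{a\}$, with values in $[0,\infty]$, so that
\[ (b|c)_a\ge0\quad\Longrightarrow\quad\theta_a(b,c)\le1. \]
The \emph{angles} of a triple of distinct cusps $a,b,c$ are $\theta_a(b,c)$, $\theta_b(a,c)$ and $\theta_c(a,b)$. The system is \emph{tight} if in addition
\begin{enumerate}
\item[(T1)] when all three angles of a triple are at most $2$, the product of any two of them is at most $1$; and
\item[(T2)] $\theta_a(b,c)\le\frac12$ whenever $(b|c)_a\ge1$.
\end{enumerate}
\end{definition}

The least number of steps at $a$ from $b$ to $c$ defines a system of angles, which we call the \emph{step count}.

Fix a system of angles $\theta$. Put $(\sigma,\epsilon)=(3,\frac12)$ if it is tight, and $(\sigma,\epsilon)=(4,1)$ otherwise. In both cases
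\begin{equation}\label{e:far}
(b|c)_a\ge1\quad\Longrightarrow\quad\theta_a(b,c)\le\epsilon .
\end{equation}

\begin{lemma}\label{l:sum}
If the three angles of a triple are at most $2$, then their sum is at most $\sigma$, and the sum of any two is at most $\sigma-\epsilon$.
\end{lemma}
\begin{proof}
If $\theta_a(b,c)>1$, then $\ell(b,c)$ is strictly larger than both $\ell(a,b)$ and $\ell(a,c)$. Hence at most one angle exceeds $1$. This settles the case $\sigma=4$, and the case in which no angle exceeds $1$. If $\theta$ is tight and one angle is $\alpha\in(1,2]$, then the others are at most $1/\alpha$. We have $\alpha+2/\alpha\le3$ and $\alpha+1/\alpha\le\frac52$.
\end{proof}

\section{Hulls and betweenness}\label{s:hulls}

In this section we say what it means for a cusp to lie between others. We use the convention $\ell(x,x)=-1$.

\begin{definition}
Let $F$ be a finite set of at least two cusps. We write $a\prec F$ if
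\[ \ell(x,a)<\max_{b\in F}\ell(x,b)\quad\text{for every }x\in V. \]
The \emph{hull} of $F$ is $\hull(F)=F\cup\{a\mid a\prec F\}$.
\end{definition}

\begin{lemma}\label{l:hull}
Hulls are $G$-equivariant and have the following properties.
\begin{enumerate}
\item $\hull(F)$ is finite. If $F'\subseteq\hull(F)$, then $\hull(F')\subseteq\hull(F)$.
\item If $a\prec\{b,c\}$, then $a\notin\{b,c\}$, and both $\ell(a,b)$ and $\ell(a,c)$ are less than $\ell(b,c)$.
\item If $a\prec\{b,c\}$ and $b\prec\{a,c,d\}$, where $d\neq c$, then $b\prec\{c,d\}$.
\item Let $a,b,c$ be distinct. If $\theta_a(b,c)>2$, or if $\ell(b,c)>\max\{\ell(a,b),\ell(a,c)\}+2\kappa$, then $a\prec\{b,c\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Finiteness follows from (G2), by taking $x$ to be each of two elements of $F$. If $F'\subseteq\hull(F)$, then $\max_{F'}\ell(x,\cdot)\le\max_F\ell(x,\cdot)$ for every $x$, which gives the second statement.

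(2) Take $x=b$ and $x=c$.

(3) Suppose some $x$ has $\ell(x,b)\ge\max\{\ell(x,c),\ell(x,d)\}$. Since $a\prec\{b,c\}$, we also have $\ell(x,b)>\ell(x,a)$. This contradicts $b\prec\{a,c,d\}$.

(4) The required inequality is trivial for $x=a$, so let $x\ne a$. If $\theta_a(b,c)>2$, then one of $\theta_a(x,b)$ and $\theta_a(x,c)$ exceeds $1$, say the first. Then $(x|b)_a<0$, so $\ell(x,a)<\ell(x,b)$. Under the second hypothesis, the inequality is immediate for $x\in\{b,c\}$, and otherwise it follows from (G1) with $d=x$.
\end{proof}

\begin{definition}
A pair of distinct cusps is \emph{primitive} if it equals its hull. A triple of distinct cusps is \emph{taut} if no member lies in the hull of the other two.
\end{definition}

By Lemma \ref{l:hull}(4), the angles of a taut triple $\{a,b,c\}$ are at most $2$, and
\begin{equation}\label{e:taut}
(b|c)_a\ge\tfrac12\min\{\ell(a,b),\ell(a,c)\}-\kappa .
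\end{equation}

\begin{lemma}\label{l:primitive}
Any two distinct cusps are joined by a finite sequence of cusps in which consecutive terms form primitive pairs.
\end{lemma}
\begin{proof}
Induct on the size of $\hull\{b,c\}$. If $a\prec\{b,c\}$, then by Lemma \ref{l:hull} the set $\hull\{a,b\}$ lies in $\hull\{b,c\}$ and omits $c$. Similarly $\hull\{a,c\}$ lies in $\hull\{b,c\}$ and omits $b$.
\end{proof}

\section{Taut triangulations}\label{s:taut}

A \emph{marked surface} $\Sigma$ is a sphere or a disk with finitely many marked points. In the case of a disk, at least one marked point lies on the boundary. The interior marked points are \emph{punctures}, and the marked points on the boundary divide it into \emph{boundary edges}.

Let $\Sigma^\circ$ be the complement of the punctures. Let $\tilde\Sigma$ be the universal cover of $\Sigma^\circ$, with one point added for each component of the preimage of a small punctured neighborhood of a puncture. Thus every marked point has lifts in $\tilde\Sigma$.

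\begin{definition}
A \emph{labelling} of $\Sigma$ consists of a homomorphism $\rho\co\pi_1(\Sigma^\circ)\to G$ and a $\rho$-equivariant map from the lifts of the marked points to $V$. The \emph{holonomy} at a lifted puncture is the image under $\rho$ of a generator of its stabilizer. A puncture is \emph{filled} if the holonomy at a lift with label $v$ is a nontrivial element of $K_v$.
\end{definition}

An \emph{arc} is a simple path or loop between marked points, which otherwise avoids the marked points and the boundary, and which does not bound a disk with no marked points inside. An arc is \emph{reducing} if the two ends of a lift have the same label. An arc or boundary edge whose lift has distinct labels $a,b$ has \emph{length} $\ell(a,b)$.

Triangulations have the marked points as vertices, and two sides of one triangle may be identified. If no edge has equal labels at its ends, then each triangle determines a triple of distinct cusps up to the action of $G$. So it has angles, and its hull has a well-defined size. A triangulation is \emph{taut} if all of these triples are taut.

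\begin{proposition}\label{p:taut}
Let $\Sigma$ be a labelled sphere with at least three punctures, or a labelled disk with at least one. Suppose that $\Sigma$ has no reducing arcs, and that the labels of each boundary edge form a primitive pair. Then $\Sigma$ has a taut triangulation.
\end{proposition}
\begin{proof}
Choose a triangulation which minimizes the positive integer
\[ \sum_{\Delta}2^{|\hull(\Delta)|}, \]
where $\Delta$ runs over the triangles. Suppose that it is not taut. Among the triangles with labels $a,b,c$ satisfying $a\prec\{b,c\}$, choose one with $\ell(b,c)$ as large as possible.

Let $e$ be the side with labels $b,c$. It is not a boundary edge, because $\{b,c\}$ is not primitive. It is not identified with another side of the same triangle, because it is strictly the longest side. So a different triangle lies across $e$. In $\tilde\Sigma$, let its labels be $b,c,d$. Flip $e$, replacing the two triangles by triangles with labels $a,b,d$ and $a,c,d$. We have $a\ne d$, since the new edge is an arc.

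Both new triples lie in $\hull\{b,c,d\}$, and hence so do their hulls. If $b$ were in $\hull\{a,c,d\}$, then $b\prec\{c,d\}$ by Lemma \ref{l:hull}(3). This would give $\ell(c,d)>\ell(b,c)$, contrary to the choice of $e$. Thus $b\notin\hull\{a,c,d\}$, and in the same way $c\notin\hull\{a,b,d\}$.

The two new triangles therefore contribute at most $2^{|\hull\{b,c,d\}|}$ in total. This is less than the contribution of the two old ones, a contradiction.
\end{proof}

\part{Dehn filling}

\section{The filling theorem}

We keep the gauge $\ell$ and the system of angles $\theta$. Recall that $\sigma=3$ if $\theta$ is tight, and $\sigma=4$ otherwise. The positive statements of the introduction all follow from the next result.

\begin{theorem}\label{t:main}
Let $L$ be a real number so that $\theta_v(w,kw)\ge L$ for all cusps $w\ne v$ and all $k\in K_v\smallsetminus\{1\}$.
\begin{enumerate}
\item If $L\ge2\sigma$, then each map $P_i/K_i\to G/K$ is injective.
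\item If $L>2\sigma$, then $G/K$ is hyperbolic relative to the images of these maps.
\end{enumerate}
\end{theorem}

The first assertion of Theorem \ref{t:eight} is the case in which $\theta$ is the step count. We prove (1) in Section \ref{s:spheres} and (2) in Section \ref{s:iso}.

The hypothesis is used in the following way. Take a filled puncture in a triangulated labelled surface, and a lift of it with label $v$ and holonomy $k$. Going once around the puncture, we meet edges whose far ends have labels $w_0,w_1,\ldots,w_r=k^{\pm1}w_0$. By the triangle inequality for $\theta_v$, the angles at the puncture sum to at least $L$. So if a taut triangulation has $T$ triangles and $m$ filled punctures, Lemma \ref{l:sum} gives
\begin{equation}\label{e:count}
mL\le\sigma T .
\end{equation}

\section{Punctured spheres and disks}\label{s:spheres}

\subsection{From equations to labelled disks}\label{ss:disk}
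For $g\in K$, let $\|g\|$ be the least number of elements of $\bigcup_vK_v$ whose product is $g$. This number is invariant under conjugation.

Suppose that we are given $g\in K\smallsetminus\{1\}$ and cusps $v_0,\ldots,v_N$, with $N\ge1$ and $v_N=gv_0$. Put $m=\|g\|$, and write
\begin{equation}\label{e:factor}
g=k_1\cdots k_m,\qquad k_j\in K_{a_j}.
\end{equation}
Let $E$ be a disk with $m$ punctures and with marked points $o_0,\ldots,o_{N-1}$ in order on its boundary. Let $\tilde o_0,\ldots,\tilde o_{N-1}$ be consecutive lifts of these.

A \emph{cut system at $o_i$} is a family of $m$ arcs from $o_i$ to the $m$ punctures, disjoint except at $o_i$. It determines a free basis $x_1,\ldots,x_m$ of $\pi_1(E^\circ)$, in which $x_j$ fixes the far end $p_j$ of the lift of the $j$th arc at $\tilde o_i$. The product $x_1\cdots x_m$ is the deck transformation which moves once around the boundary through $\tilde o_i$.

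Fix a cut system at $o_0$. Put $\rho(x_j)=k_j$, label $p_j$ by $a_j$ and $\tilde o_i$ by $v_i$, and extend equivariantly. Then $\rho$ takes values in $K$, and every puncture is filled. Any other cut system, at any $o_i$, gives another equation \eqref{e:factor} for the same $g$, with $k_j=\rho(x_j)$ and with $a_j$ the label of $p_j$.

\begin{lemma}\label{l:reducing}
Suppose that $\|gk\|\ge m$ for all $i<N$ and all $k\in K_{v_i}$. Let $\alpha$ be a reducing arc in $E$. Then one of the following holds.
\begin{enumerate}
\item $\alpha$ joins two different marked points on the boundary.
\item $\alpha$ is a loop with $r\ge1$ punctures inside it, and there are a cusp $v$ and an element $h\in(K\cap G_v)\smallsetminus K_v$ with $\|h\|\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note first that if $h=k_{j+1}\cdots k_{j+r}$ is a block of consecutive factors in \eqref{e:factor}, then
\[ gh^{-1}=k_1\cdots k_j\cdot h(k_{j+r+1}\cdots k_m)h^{-1}, \]
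so $\|gh^{-1}\|\le m-r$. Hence no nonempty block lies in any $K_{v_i}$. If (1) fails, there are four cases.

\emph{Case 1: $\alpha$ joins two different punctures.} Choose a cut system in which two consecutive arcs bound, together with $\alpha$, a triangle with no marked points inside. Then $a_j=a_{j+1}$ for some $j$. The factors $k_j$ and $k_{j+1}$ can be combined, contradicting $\|g\|=m$.

\emph{Case 2: $\alpha$ joins $o_i$ to a puncture.} Choose a cut system at $o_i$ containing $\alpha$. Then some factor lies in $K_{v_i}$, which we have excluded.

\emph{Case 3: $\alpha$ is a loop at $o_i$.} Choose a cut system at $o_i$ which does not cross $\alpha$. The punctures inside $\alpha$ give a block $h$ of $r$ factors, and the ends of a lift of $\alpha$ have labels $v_i$ and $hv_i$. So $h$ fixes $v_i$. Since $h\notin K_{v_i}$, (2) holds.

\emph{Case 4: $\alpha$ is a loop at a puncture $p$.} Choose a cut system whose $j$th arc runs to $p$ outside $\alpha$, and whose next $r$ arcs follow it and cross $\alpha$ near $p$ to reach the punctures inside. The ends of a lift of $\alpha$ have labels $a_j$ and $ha_j$, where $h=k_{j+1}\cdots k_{j+r}$. So $h$ fixes $a_j$. If $h$ were in $K_{a_j}$, then $k_jh$ would be a single factor, contradicting $\|g\|=m$. Thus (2) holds.
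\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Suppose that the statement fails. Among all cusps $v$ and all $g\in(K\cap G_v)\smallsetminus K_v$, choose $v$ and $g$ so that $m=\|g\|$ is least. In particular $\|gk\|\ge m$ for all $k\in K_v$. If $m=1$, then $g\in K_a$ for some $a\ne v$, and $\theta_a(v,gv)=0<L$. So $m\ge2$.

Form the disk $E$ with $N=1$ and $v_0=v_1=v$, and collapse its boundary to a point. Since $g$ fixes $v$, the result is a labelled sphere $\Sigma$ with $m+1$ punctures, the original $m$ of which are filled.

Every arc in $\Sigma$ comes from an arc in $E$ with the same labels. If that arc is a loop, it has fewer than $m$ punctures inside, since otherwise it would bound an unmarked disk in $\Sigma$. By Lemma \ref{l:reducing} and the minimality of $m$, the sphere has no reducing arcs.

By Proposition \ref{p:taut}, $\Sigma$ has a taut triangulation. This has $2m-2$ triangles, so \eqref{e:count} gives $mL\le\sigma(2m-2)$. This contradicts $L\ge2\sigma$.
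\end{proof}

\section{A linear isoperimetric inequality}\label{s:iso}

In this section $L>2\sigma$. By Section \ref{s:spheres}, $K\cap G_v=K_v$ for all $v$. By Subsection \ref{ss:fillings}, it remains to bound area linearly in terms of length in $\bar\Gamma$. The main step is to show that the punctures of a taut disk can be joined to the boundary cheaply.

\subsection{Short forests}

\begin{proposition}\label{p:forest}
There is a constant $C_1$ with the following property. Let $E$ be a labelled disk with $N$ boundary edges and $m\ge1$ punctures, all filled, and fix a taut triangulation of $E$. Then $m\le C_1N$. Moreover, there is a forest $\Phi$ of $m$ edges, of total length at most $C_1N$, which contains all the punctures and each of whose components meets $\partial E$ in exactly one vertex.
\end{proposition}
\begin{proof}
The triangulation has $2m+N-2$ triangles and $3m+2N-3$ edges. By \eqref{e:count}, $m\le\sigma N/(L-2\sigma)$.

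For $x\ge0$, consider the graph formed by all the vertices, all the boundary edges, and all other edges of length at most $x$. A \emph{cluster} is the vertex set of a component of this graph which does not contain $\partial E$. Let $c(x)$ be the number of clusters.

\begin{claim}\label{cl:cluster}
For each cluster $U$, more than $2^{(x/2-1)/\kappa-2}$ edges have exactly one end in $U$.
\end{claim}
\begin{proof}
Let $Y$ be the union of $U$ and all edges with both ends in $U$. Let $W$ be the union of $Y$ and those components of $E\smallsetminus Y$ which do not contain $\partial E$. Then $W$ is a connected, simply connected subcomplex of the interior of $E$, and its frontier lies in $Y$.

Call an edge a \emph{spoke} if it meets $W$ but does not lie in $W$. A spoke has one end in $U$. Its other end is outside $W$, since otherwise it would lie in $U$ and the edge would lie in $Y$. Hence every spoke is longer than $x$. Let $q\geq1$ be the number of spokes, and suppose for a contradiction that $q\le2^{(x/2-1)/\kappa-2}$.

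Let $W$ have $\nu$ vertices, $e$ edges and $f$ triangles, so that $\nu-e+f=1$. A triangle outside $W$ cannot have all three corners in $W$, for it would then be a component of $E\smallsetminus Y$ not containing $\partial E$. A triangle with exactly two corners in $W$ has one side in $W$, and its other two sides are spokes. Counting sides of edges of $W$, the number of such triangles is $f'=2e-3f$. Thus
\[ f+f'=2\nu-2 . \]

The remaining corners at vertices of $W$ lie between two spokes. Group them into maximal \emph{runs} of consecutive corners about a vertex. A run has $r\le q$ corners. Lift it to $\tilde E$, let $u$ be the label of its vertex, and let $y_0,\ldots,y_r$ be the labels of the far ends of its spokes. By \eqref{e:taut}, $(y_{j-1}|y_j)_u>x/2-\kappa$ for each $j$. By \eqref{e:chain} and the bound on $q$, $(y_0|y_r)_u\ge1$. So \eqref{e:far} gives
\[ \theta_u(y_0,y_r)\le\epsilon . \]

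A run cannot go all the way around its vertex, since that would give $L\le\epsilon$. So each run is flanked by two of the $2f'$ corners in $W$ of the triangles counted by $f'$. Each such corner flanks at most one run, so there are at most $f'$ runs.

Now apply the triangle inequality around each vertex of $W$, treating each run as a single angle of size at most $\epsilon$. Summing over the vertices and using Lemma \ref{l:sum}, we get
\[ \nu L\le\sigma f+(\sigma-\epsilon)f'+\epsilon f'=\sigma(2\nu-2). \]
This contradicts $L>2\sigma$.
\end{proof}

An edge is counted in Claim \ref{cl:cluster} for at most two clusters. Therefore
\[ c(x)\le 2(3m+2N)\cdot2^{2-(x/2-1)/\kappa}. \]
Collapse $\partial E$ to a vertex in the $1$-skeleton, and build a spanning tree by examining the edges in order of increasing length, keeping those which create no cycle. This gives a forest $\Phi$ of the required kind, in which exactly $c(x)$ edges are longer than $x$. Its total length is $\int_0^\infty c(x)\,dx$. This is at most a constant multiple of $m+N$, and hence of $N$.
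\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}
Let $c$ be a closed edge path in $\bar\Gamma$. All constants below are independent of $c$.

\emph{Step 1: reduction to primitive pairs.} At each vertex of $c$ which is the image of some $g\in G$, insert the image of the backtrack $g,gP_1,g$. The result is a concatenation of pieces, one for each edge of $c$. Up to reversal, each piece is the image of a translate of one of the finitely many paths
\[ P_1,\,1,\,s,\,sP_1\quad(s\in\mc A),\qquad\qquad P_1,\,1,\,P_i\quad(1\le i\le n). \]

Call a path in $\hat\Gamma$ a \emph{link} if it has length at most $R$ and its endpoints form a primitive pair of cusps. By Lemma \ref{l:primitive}, we can fix $R$ so that each of the paths above has the same endpoints as a (possibly empty) concatenation of links. Replacing a piece by the image of the corresponding concatenation changes the area by a bounded amount. So it suffices to prove that $\Area(c)\le CN$ whenever $c=\bar\gamma_1\cdots\bar\gamma_N$ is a closed concatenation of images of links.

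If two of the $\bar\gamma_j$ start at the same vertex, then $c$ splits into two shorter concatenations of the same kind. Since area is subadditive, we may assume that the $N$ initial vertices are distinct.

\emph{Step 2: a disk without reducing arcs.} A \emph{lift} of $c$ consists of links $\gamma_j$ from $v_{j-1}$ to $v_j$ which project to $\bar\gamma_j$, together with an element $g\in K$ so that $v_N=gv_0$. Lifts exist. Choose one with $m=\|g\|$ least. If $m=0$, then $c$ is the image of a closed path of length at most $RN$ in $\hat\Gamma$, and we are done. So let $m\ge1$.

If $k\in K_{v_i}$, then
\[ k^{-1}\gamma_1,\ldots,k^{-1}\gamma_i,\gamma_{i+1},\ldots,\gamma_N \]
is another lift, with the element $gk$. Hence $\|gk\|\ge m$, and Lemma \ref{l:reducing} applies to the disk $E$ of Subsection \ref{ss:disk}.

Alternative (1) of that lemma is impossible, because $v_0,\ldots,v_{N-1}$ lie in different $K$-orbits. Alternative (2) is impossible, because $K\cap G_v=K_v$. So $E$ has no reducing arcs. By Proposition \ref{p:taut} it has a taut triangulation. Let $\Phi$ be the forest from Proposition \ref{p:forest}.

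\emph{Step 3: cutting along the forest.} Map the preimage of $\partial E\cup\Phi$ in $\tilde E$ to $\hat\Gamma$, equivariantly, as follows. Vertices go to their labels, boundary edges go to translates of the $\gamma_j$, and lifts of edges of $\Phi$ go to geodesics. Since $\rho$ takes values in $K$, this descends to a map $\partial E\cup\Phi\to\bar\Gamma$ which sends $\partial E$ to $c$.

Cutting $E$ along $\Phi$ leaves a disk with no punctures in its interior, and this disk lifts to $\tilde E$. Its boundary therefore maps to a closed path $c'$ in $\hat\Gamma$. By (G3), the length of $c'$ is at most
\[ RN+2\sum_{e\in\Phi}C_0(\ell(e)+1)\le(R+4C_0C_1)N . \]
So the area of $c'$ is at most a constant multiple of $N$. The boundary of the cut disk is homotopic to $\partial E$ within the graph $\partial E\cup\Phi$. Hence the image of $c'$ is freely homotopic to $c$ in $\bar\Gamma$, and $\Area(c)\le\Area(c')$. This completes the proof of Theorem \ref{t:main}.\qed

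\section{$\CAT(-1)$ spaces}\label{s:cat}

Let $G$ act properly by isometries on a proper $\CAT(-1)$ space $X$. We call the action \emph{cusp uniform} if the cusps are identified equivariantly with distinct points of $\partial X$, and are given Busemann functions $\beta_v$ with $\beta_{gv}\circ g=\beta_v$, so that
\begin{itemize}
\item the open horoballs $H_v=\{\beta_v<0\}$ are pairwise disjoint; and
\item $G$ acts cocompactly on $X_0=X\smallsetminus\bigcup_vH_v$.
\end{itemize}
The \emph{horosphere} about $v$ is $\{\beta_v=0\}$. The universal cover of the manifold in Corollary \ref{c:manifold} is an example. There the cusp cross-sections are compact, so the corollary follows from Theorem \ref{t:six}.

We use the standard facts that geodesics in $X\cup\partial X$ depend continuously on their endpoints, that asymptotic rays converge, and that the comparison inequality passes in the limit to triangles with an ideal vertex; see \cite{BH} for background.

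\subsection{The gauge}
On the geodesic line $[a,b]$ joining two cusps, the function $\beta_a+\beta_b$ is constant. Let $\ell(a,b)$ be its value. This is the distance between the two horoballs, and $\ell(a,b)\geq0$ because they are disjoint. By the triangle inequality,
\begin{equation}\label{e:busemann}
\beta_a+\beta_b\ge\ell(a,b)\quad\text{on }X .
\end{equation}
Since asymptotic rays converge, $\beta_a+\beta_b$ tends to $\ell(a,b)$ along any ray to $a$ or to $b$.

\begin{lemma}
The function $\ell$ is a gauge.
\end{lemma}
\begin{proof}
The sets $\{\beta_v\le-1\}$ are at distance at least $2$ from one another. As $X$ is proper, only finitely many horoballs meet any bounded set. Choose rays $r_v$ to $v$ with $\beta_v(r_v(t))=-t$. Then Lemma \ref{l:criterion} gives (G1) and (G2).

For (G3), write $X_0=GQ$ with $Q$ compact. On the segment of $[a,b]$ between the two horoballs, choose at most $2\ell(a,b)+4$ points $x_j\in X_0$, including the endpoints, so that consecutive points are within distance $1$ or lie on a common horosphere. Choose $g_j$ with $x_j\in g_jQ$. Only finitely many translates of $Q$ come within distance $1$ of $Q$, and only finitely many horospheres meet $Q$. So consecutive terms of the sequence $a,g_0,g_1,\ldots,b$ are a bounded distance apart in $\hat\Gamma$.
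\end{proof}

\subsection{Horospherical angles}
Let $\pi_a(b)$ be the point where $[a,b]$ meets the horosphere about $a$. Define $\theta_a(b,c)$ to be the infimum of the lengths of paths in that horosphere from $\pi_a(b)$ to $\pi_a(c)$.

\begin{lemma}\label{l:project}
Let $a,b,c$ be distinct cusps.
\begin{enumerate}
\item If $[b,c]$ misses $H_a$, then $\theta_a(b,c)\le e^{-(b|c)_a}$.
\item If $[b,c]$ meets $H_a$, then $(b|c)_a<0$, and both $\theta_b(a,c)$ and $\theta_c(a,b)$ are at most $\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a cusp $v$. For $y\notin H_v$, let $\pi(y)$ be the point where the ray from $y$ to $v$ meets the horosphere. Given $y,z\notin H_v$, choose two points in the upper half plane, at heights $s=e^{-\beta_v(y)}$ and $t=e^{-\beta_v(z)}$, whose hyperbolic distance is $d(y,z)$. Their horizontal separation $w(y,z)$ satisfies
\begin{equation}\label{e:width}
w(y,z)^2=2st\cosh d(y,z)-s^2-t^2 .
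\end{equation}
Together with $\infty$, these points form a comparison triangle for $y,z,v$. So
\[ d(\pi(y),\pi(z))\le 2\sinh^{-1}\big(w(y,z)/2\big)\le w(y,z). \]

Suppose that $[y,z]$ misses $H_v$, and let $x\in[y,z]$. Place comparison points for $y,x,z$ from left to right, with separations $w(y,x)$ and $w(x,z)$. The outer two are at distance at most $d(y,x)+d(x,z)=d(y,z)$. At fixed heights, distance increases with horizontal separation, so $w(y,x)+w(x,z)\le w(y,z)$. Summing over partitions, we see that $\pi([y,z])$ is a path of length at most $w(y,z)$.

For (1), take $v=a$, and let $y\to b$ and $z\to c$ along $[b,c]$. Then $d(y,z)=\ell(b,c)-\beta_b(y)-\beta_c(z)$, and $s,t\to0$. By \eqref{e:width},
\[ w(y,z)^2\longrightarrow e^{\ell(b,c)-\ell(a,b)-\ell(a,c)}=e^{-2(b|c)_a}. \]
Since $\pi(y)\to\pi_a(b)$ and $\pi(z)\to\pi_a(c)$, this proves (1).

For (2), let $y\in[b,c]\cap H_a$. By \eqref{e:busemann},
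\[ \ell(b,c)=\beta_b(y)+\beta_c(y)\ge\ell(a,b)+\ell(a,c)-2\beta_a(y), \]
so $(b|c)_a<0$. Now take $v=b$, so that $\pi(y)=\pi_b(c)$. Let $z\to a$ along the ray from $y$. This ray lies in $H_a$, so it misses $H_b$. We have $d(y,z)=\beta_a(y)-\beta_a(z)$ and $t\to0$, so
\[ w(y,z)^2\longrightarrow s\,e^{\beta_a(y)-\ell(a,b)}-s^2\le s-s^2\le\tfrac14 . \]
Hence $\theta_b(a,c)\le\frac12$. The bound on $\theta_c(a,b)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:six}]
If $(b|c)_a\ge0$, then Lemma \ref{l:project} gives $\theta_a(b,c)\le e^{-(b|c)_a}$. So $\theta$ is a system of angles, and it satisfies (T2).

To check (T1), take a triple whose angles are at most $2$. If some side meets the opposite horoball, then two of the angles are at most $\frac12$, and (T1) holds. Otherwise
\[ \theta_a(b,c)\,\theta_b(a,c)\le e^{-(b|c)_a-(a|c)_b}=e^{-\ell(a,b)}\le1, \]
and similarly for the other two products. Thus $\theta$ is tight.

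Since $\pi_v(kw)=k\pi_v(w)$, the hypothesis gives $\theta_v(w,kw)\ge L$. Now apply Theorem \ref{t:main} with $\sigma=3$. An exceptional filling with $L=6$ is given in Subsection \ref{ss:six}.
\end{proof}

\section{The cusped space}\label{s:cusped}

We recall the construction of \cite[Section 3]{GM}. Each coset $v=gP_i$ has a word metric $d_v$ coming from $S\cap P_i$. Start with the Cayley graph of $(G,S)$. For each cusp $v$, add vertices $(p,t)$ for $p\in v$ and integers $t\ge1$, and identify $(p,0)$ with $p$. Join $(p,t)$ to $(p,t+1)$ by a \emph{vertical} edge. For $t\ge1$, join $(p,t)$ to $(q,t)$ by a \emph{horizontal} edge if $0<d_v(p,q)\le2^t$. We call $t$ the \emph{depth}, and extend it linearly over edges.

The resulting locally finite graph $X$ is Gromov hyperbolic \cite[Theorem 3.25]{GM}. A geodesic triangle with vertices $x,y,z$ is \emph{$\delta$-thin} if $d(p,q)\le\delta$ whenever $p\in[x,y]$ and $q\in[x,z]$ satisfy
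\begin{equation}\label{e:thin}
d(x,p)=d(x,q)\le\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big),
\end{equation}
and likewise at the other two vertices.

Let $\ell(a,b)$ be the distance in $X$ between the cosets $a$ and $b$. For $a\neq b$, $p\in a$ and $q\in b$, we have
\begin{equation}\label{e:deep}
2t+\ell(a,b)\le d\big((p,t),(q,t)\big)\le2t+\ell(a,b)+2 .
\end{equation}
The lower bound holds for all $t$. The upper bound holds for large $t$, since any two vertical rays in a horoball are eventually adjacent.

Lemma \ref{l:criterion}, applied to vertical rays, gives (G1) and (G2). For (G3), take a shortest path from $a$ to $b$. Replace each excursion into a horoball by two edges through its cusp, and each edge of the Cayley graph by a path of bounded length in $\hat\Gamma$. So $\ell$ is a gauge.

\begin{lemma}\label{l:step}
Let $b,c$ be cusps different from $a$, possibly equal, with $(b|c)_a\ge0$. Let $p$ and $q$ be points of $a$ nearest to $b$ and $c$ respectively. Then $d_a(p,q)\le\frac32\cdot2^\delta$.
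\end{lemma}
\begin{proof}
Assume $p\ne q$. Choose $p'\in b$ and $q'\in c$ with $d(p,p')=\ell(a,b)$ and $d(q,q')=\ell(a,c)$. For large $t$, let $x$ be the midpoint of the edge from $(p,t)$ to $(q,t)$. Put $y=(p',t)$ and $z=(q',t)$, in the horoballs of $b$ and $c$.

By \eqref{e:deep}, the path from $x$ through $(p,t)$, $p$ and $p'$ to $y$ is a geodesic of length $2t+\ell(a,b)+\frac12$. There is a similar geodesic from $x$ to $z$. Also $d(y,z)\le2t+\ell(a,b)+\ell(a,c)+2$, because $(b|c)_a\ge0$. So the right side of \eqref{e:thin} is at least $t-\frac12$. Taking $s=\lceil\delta/2\rceil\geq1$, we conclude that $(p,s)$ and $(q,s)$ are joined by a path of length at most $\delta$.

This path does not reach depth $0$, since it would then consist of vertical edges only, forcing $p=q$. Let its greatest depth be $s+j$. It has at most $u=\delta-2j$ horizontal edges, so
\[ d_a(p,q)\le u\,2^{s+j}=u\,2^{-u/2}\cdot2^{s+\delta/2}. \]
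If $\delta$ is even, then $u$ is even and $u2^{-u/2}\le1$, which gives $d_a(p,q)\le2^\delta$. If $\delta$ is odd, then $u2^{-u/2}\le3\cdot2^{-3/2}$ and $s+\delta/2=\delta+\frac12$, which gives $d_a(p,q)\le3\cdot2^{\delta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:delta}]
Let $v$ be a coset of $P_i$, and let $k\in K_v\smallsetminus\{1\}$. Suppose that some $w$ is joined to $kw$ by at most $8$ steps at $v$. Allowing repetitions, write the chain as $w=w_0,\ldots,w_8=kw$. Choose $p_j\in v$ nearest to $w_j$, with $p_8=kp_0$.

By Lemma \ref{l:step}, $d_v(p_0,kp_0)\le12\cdot2^\delta$. But $d_v(p_0,kp_0)$ is the length of $p_0^{-1}kp_0$, which is a nontrivial element of $K_i$. This contradicts the hypothesis, so Theorem \ref{t:eight} applies. The examples are in Subsection \ref{ss:delta}.
\end{proof}

\section{Sharpness}\label{s:sharp}

\subsection{The constant $6$}\label{ss:six}
Let $G=\langle x,y\rangle$ be the fundamental group of the thrice-punctured sphere, with cusp groups generated by $x$, $y$ and $xy$. The translates of $\{\operatorname{Im}z>1\}$ under $\mathrm{PSL}_2(\Z)$ are disjoint, and they give each cusp length $2$. So the filling by $x^3$, $y^3$ and $(xy)^3$ has $L=6$. The quotient is the Euclidean triangle group of type $(3,3,3)$. It is virtually $\Z^2$, so it is not hyperbolic relative to finite subgroups.

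\subsection{The constant $8$}
Let $G=\langle s,t\mid s^2,(st)^4\rangle$ be the Hecke group, acting on $\H^2$ by $s(z)=-1/z$ and $t(z)=z+\sqrt2$. Let $P_1=\langle t\rangle$ and $K_1=\langle t^4\rangle$. The quotient is the Euclidean triangle group of type $(2,4,4)$, so the filling is exceptional. We find a gauge for which at least $8$ steps are always needed.

The first column of a matrix in $G$ has the form $(p,q\sqrt2)$ or $(p\sqrt2,q)$, with $p,q\in\Z$. It follows that the translates of $\{\operatorname{Im}z>1\}$ are disjoint. Write $2\log\lambda(a,b)$ for the distance between the horoballs at $a$ and $b$. Then $\lambda(\infty,g\infty)$ is the absolute value of the lower left entry of $g$, and
\[ \lambda(w,w')=|w-w'|\,\lambda(\infty,w)\,\lambda(\infty,w'). \]
Call a cusp $w\neq\infty$ \emph{integral} if $\lambda(\infty,w)=1$. Integral cusps lie in $\sqrt2\,\Z$, and all other cusps have $\lambda(\infty,w)\ge\sqrt2>\frac75$.

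Put $\ell=2\log\max\{1,\frac57\lambda\}$. This is at bounded distance from $2\log\lambda$, so it is a gauge. Suppose that $w\ne w'$ are one step apart at $\infty$. The formula for $\lambda(w,w')$ shows that
\begin{itemize}
\item if neither is integral, then $|w-w'|\le\frac57$;
\item if exactly one is integral, then $|w-w'|\le1$; and
\item they are not both integral, as this would give $|w-w'|\le\frac75<\sqrt2$.
\end{itemize}

Suppose that a chain of at most $7$ steps joins $w$ to $w+4j\sqrt2$, with $j\ne0$. If it contains no integral cusp, it moves at most $5<4\sqrt2$, which is impossible. Otherwise, extend it periodically, start it at an integral cusp, and cut it at every integral cusp. A piece with $r$ steps, where $2\le r\le7$, moves by a multiple of $\sqrt2$ which is at most $2+\frac57(r-2)$. Since
\[ \tfrac{19}7<2\sqrt2,\qquad\tfrac{29}7<3\sqrt2,\qquad\tfrac{39}7<4\sqrt2, \]
it moves at most $\lfloor r/2\rfloor\sqrt2$. The whole chain then moves at most $3\sqrt2$, a contradiction. This completes the proof of Theorem \ref{t:eight}.

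For a torsion-free example, replace $G$ by the preimage of the translation subgroup of $G/K$. The cusps, the gauge and the groups $K_v$ are unchanged, and the quotient is $\Z^2$.

\subsection{The exponent}\label{ss:delta}
Let $N\ge2$. Let $G$ be the symmetric group on $2^{N+1}$ letters, and let $P_1$ be generated by a cycle $a$ of length $2^{N+1}$. Put $S=\{a\}\cup(G\smallsetminus P_1)$ and $K_1=\langle a^{2^N}\rangle$, so that $|K_1|_{P_1}=2^N$. The normal closure $K$ contains the alternating group. In particular it contains $a^2\notin K_1$, so $P_1/K_1$ does not inject. The next lemma completes the proof of Theorem \ref{t:delta}.

\begin{lemma}
Geodesic triangles in the cusped space of $(G,\{P_1\},S)$ are $(N+10)$-thin.
\end{lemma}
\begin{proof}
Let $p,q$ be as in \eqref{e:thin}. We first show that if a set $Z$ of diameter at most $c$ meets every path from $p$ to $q$, then one of $p,q$ is within $c$ of $Z$. The path through $x$ meets $Z$, say in $[x,p]$, so $d(x,p)\ge d(x,Z)+d(Z,p)$. The path through $y$ and $z$ also meets $Z$, and all of its points are at distance at least $d(x,p)$ from $x$. So $d(x,p)\le d(x,Z)+c$, and therefore $d(Z,p)\le c$.

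Let $p$ and $q$ have depths $s\le t$. Any two vertices of the Cayley graph $Q$ are within distance $2$, so $Q$ has diameter at most $3$, and
\[ d(p,q)\le s+t+3. \]
Each level of a horoball at an integer depth at least $N$ is a complete graph, of diameter at most $2$. So if $p$ and $q$ lie in the same open horoball, then also
\[ d(p,q)\le2M-s-t+2,\qquad\text{where }M=\max\{\lceil t\rceil,N\}. \]

Suppose that $t\le N+4$. If $p$ and $q$ lie in the same open horoball, adding the two bounds gives $d(p,q)\le N+7$. Otherwise $Q$ meets every path between them. Then $s\le3$, and the first bound gives $d(p,q)\le N+10$.

Suppose that $t>N+4$. Let $Z$ be the level of depth $\lfloor t\rfloor-4$ in the horoball containing $q$, so that $4\le d(q,Z)\le5$. If $p$ lies in that horoball and is at least as deep as $Z$, the second bound gives $d(p,q)\le8$. Otherwise $Z$ meets every path from $p$ to $q$. Then $d(p,Z)\le2$, and $d(p,q)\le9$.
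\end{proof}

For a non-elementary example, replace $G$ by $G*\Z$ and add a generator of $\Z$ to $S$. The new cusped space consists of copies of the old one, joined in a tree pattern by separating edges. So its triangles are equally thin, and $P_1/K_1$ still fails to inject.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CM} M. Clay and J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. \textbf{16} (2022), 225--246.

\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. \textbf{157} (2021), 1807--1852.

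\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem{EJ} P. H. Edelman and R. E. Jamison, \emph{The theory of convex geometries}, Geom. Dedicata \textbf{19} (1985), 247--270.

\bibitem{FM} K. Fujiwara and J. F. Manning, \emph{$\CAT(0)$ and $\CAT(-1)$ fillings of hyperbolic manifolds}, J. Differential Geom. \textbf{85} (2010), 229--269.

\bibitem{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem{Hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem{HS} C. Hummel and V. Schroeder, \emph{Cusp closing in rank one symmetric spaces}, Invent. Math. \textbf{123} (1996), 283--307.

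\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{MS} L. Mosher and M. Sageev, \emph{Nonmanifold hyperbolic groups of high cohomological dimension}, preprint, 1997.

\bibitem{Os1} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no. 843.

\bibitem{Os2} D. V. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007), 295--326.

\bibitem{Pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{Sc} V. Schroeder, \emph{A cusp closing theorem}, Proc. Amer. Math. Soc. \textbf{106} (1989), 797--802.

\end{thebibliography}

\end{document}
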